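\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Fusion rules on the Haagerup series]{Fusion rules on the Haagerup series of graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46L37}
\keywords{subfactors, fusion algebras, Chebyshev polynomials}

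\begin{abstract}
Asaeda and Haagerup proved that every pair $(\Gamma_k,\Gamma'_k)$, $k\ge 0$, in Haagerup's series of candidate principal graphs is compatible with exactly one fusion algebra. We give a short, self-contained proof. Closed formulas for three products replace the recursive computation of the fusion coefficients, and no characteristic polynomial or irreducibility theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

The irreducible bimodules generated by a subfactor $N\subset M$ of finite index and finite depth are of four types, $N$-$N$, $N$-$M$, $M$-$N$ and $M$-$M$. Their tensor products are recorded by a \emph{fusion algebra}. Writing $1$ for $N$ and $2$ for $M$, we mean by this an associative ring $\Z V$ with a finite basis $V=V_{11}\sqcup V_{12}\sqcup V_{21}\sqcup V_{22}$ such that:
\begin{itemize}
\item for $X\in V_{ij}$ and $Y\in V_{jl}$ one has $XY=\sum_{Z\in V_{il}}N_{X,Y}^Z Z$ with $N_{X,Y}^Z\in\N_0$, and all other products of basis elements are zero;
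\item there are elements $1_N\in V_{11}$ and $1_M\in V_{22}$ whose sum is the unit;
\item an involution $X\mapsto\bar X$ of $V$ takes $V_{ij}$ to $V_{ji}$ and satisfies Frobenius reciprocity,
\[
N_{X,Y}^Z=N_{Z,\bar Y}^X=N_{\bar X,Z}^Y=N_{\bar Y,\bar X}^{\bar Z}=N_{\bar Z,X}^{\bar Y}=N_{Y,\bar Z}^{\bar X}.
\]
\end{itemize}
The two principal graphs describe multiplication by ${}_NM_M$ and its conjugate.

Conversely, one can ask whether a given pair of graphs comes from some fusion algebra. A negative answer rules out a subfactor, as happens for $E_7$ and the odd $D$ diagrams \cite{I,SV}. A positive answer need not produce one, as the following series shows. Here $k\ge0$ and $n=4k+3$.
\[
\xymatrix@R=4pt@C=16pt{
&&&&&\be_1\ar@{-}[r]&\be_2\ar@{-}[r]&\be_3\\
\Gamma_k:&\al_0\ar@{-}[r]&\al_1\ar@{-}[r]&\cdots\ar@{-}[r]&\al_n\ar@{-}[ur]\ar@{-}[dr]\\
&&&&&\ga_1\ar@{-}[r]&\ga_2\ar@{-}[r]&\ga_3}
\]
\[
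\xymatrix@R=8pt@C=16pt{
&&&&f&&\bar\be_2\\
\Gamma'_k:&\al'_0\ar@{-}[r]&\al'_1\ar@{-}[r]&\cdots\ar@{-}[r]&\al'_n\ar@{-}[u]\ar@{-}[r]&g\ar@{-}[ur]\ar@{-}[dr]\\
&&&&&&\bar\ga_2}
\]
For odd $j$ the vertex $\al'_j$ is also written $\bar\al_j$. Bars in the labels indicate the involution on the odd vertices.

These pairs occur in Haagerup's list of candidates for principal graphs of small index above $4$ \cite{H}. They come from subfactors for $k=0$ \cite{AH1} and $k=1$ \cite{BMPS}, and for no other $k$ \cite{AY}. Nevertheless, Asaeda and Haagerup proved the following.

\begin{theorem}[{\cite[Theorem 1.1]{AH2}}]\label{main}
Let $V_{11}$ and $V_{12}$ be the even and the odd vertices of $\Gamma_k$, and let $V_{22}$ and $V_{21}$ be the even and the odd vertices of $\Gamma'_k$. For every $k\ge 0$ there is exactly one fusion algebra with basis $V$ that is compatible with $(\Gamma_k,\Gamma'_k)$. Compatibility means that $1_N=\al_0$, that $1_M=\al'_0$, and that right multiplication by $x=\al_1+\bar\al_1$ is the adjacency matrix $\Delta$ of $\Gamma_k\sqcup\Gamma'_k$.
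\end{theorem}

The proof in \cite{AH2} is the only earlier one known to us. It expresses the fusion coefficients through tribonacci sequences, studies these modulo $4$, and treats the different types of products in turn. It also relies on four earlier results: the restrictions on the involution in \cite{H}, the characteristic polynomials in \cite{A}, their factorization in \cite{AY}, and the positivity theorem of \cite{HW}.

The proof below uses none of this. Its starting point is that the Chebyshev polynomial $R_3$ divides $R_n$. The quotient $H$ has integer coefficients, and we show that
\begin{align*}
\be_3^2&=\be_3H(x)-(\lfloor k/2\rfloor+1)(\be_3-\ga_3)(1-x^2)^k,\\
\be_3(\be_3+\ga_3)&=\al_0+\ga_3\al_{n-3},\\
f^2&=\al'_0+\bar\be_2\al_{n-2}.
\end{align*}
The first formula makes integrality evident, and the other two lead to positivity.

Several ideas are taken from \cite{AH2}. These are the use of Chebyshev polynomials, the passage to sums and differences of the two arms, the computation of products of differences by Frobenius reciprocity, the exclusion of one involution by a non-integral coefficient, and the matrix model of Section~\ref{exist}. The first half of the proof of Lemma~\ref{rel} is a form of Ocneanu's associativity test (see \cite[\S3.1]{MS}), and the restriction on the involution that it gives is due to Haagerup \cite{H}.

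Section~\ref{unique} proves uniqueness, and shows that integrality and positivity follow from the other axioms once $\bar\be_3=\ga_3$. Section~\ref{exist} constructs an algebra satisfying those other axioms.

\section{Uniqueness, integrality and positivity of the coefficients}\label{unique}

\subsection{Polynomials acting on the graphs}

This subsection concerns the graphs alone. Give $\R V$ the inner product for which $V$ is orthonormal. For $v\in\R V$ and a polynomial $P(x)$, write $vP$ for $P(\Delta)v$, so that $\ip{vP}{v'}=\ip{v}{v'P}$.

Let $R_{-1}=0$, $R_0=1$ and $R_{j+1}=xR_j-R_{j-1}$. Induction on $j$ gives
\begin{align}
R_iR_j&=R_{i+j}+R_{i-1}R_{j-1}\qquad(i,j\ge0),\label{up}\\
R_iR_j&=R_{i-j}+R_{i+1}R_{j-1}\qquad(i\ge j\ge0).\label{down}
\end{align}
Put
\[
b=\be_3,\quad c=\ga_3,\quad s=b+c,\quad u=b-c,\quad S=R_{n+3}-R_{n+1}-R_{n-1}.
\]
Reading along the graphs, we find
\begin{equation}\label{walk}
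\begin{gathered}
\al_0R_j=\al_j,\qquad \al'_0R_j=\al'_j\qquad(0\le j\le n),\\
(bR_1,bR_2,bR_3)=(\be_2,\be_1,\al_n),\qquad (cR_1,cR_2,cR_3)=(\ga_2,\ga_1,\al_n),\\
\al_0R_{n+1}=\be_1+\ga_1,\qquad \al_0S=s,\qquad \al'_0R_{n+1}=f+g.
\end{gathered}
\end{equation}
The formula for $s$ comes from $\al_0R_{n+2}=\al_n+\be_2+\ga_2$ and $\al_0R_{n+3}=\al_{n-1}+\be_1+\ga_1+s$.

We regard even polynomials as polynomials in $y=1-x^2=-R_2$, and write $\equiv$ for congruence modulo $y^2-1=xR_3$. Since $uR_3=0$, we have $uy^2=u$. There is an orthogonal decomposition $\R V_{11}=C\oplus U$, where
\begin{align*}
C&=\al_0\R[y]=\operatorname{span}\{\al_0,\al_2,\dots,\al_{n-1},\ \be_1+\ga_1,\ s\},\\
U&=u\R[y]=\operatorname{span}\{u,\ uy\},\qquad uy=\ga_1-\be_1 .
\end{align*}

By \eqref{up}, $R_{j+4}=R_3R_{j+1}+yR_j$ for $j\ge-1$. For even $j$ this gives $R_{4i}\equiv y^i$ and $R_{4i+2}\equiv-y^{i+1}$. For $j=-1,3,\dots,4k-1$ it gives
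\[
R_n=R_3H,\qquad\text{where }H=\sum_{i=0}^k y^{k-i}R_{4i}\in\Z[y].
\]
Setting $W=S(S-2H)$, we obtain
\begin{equation}\label{cong}
S\equiv-y^k,\qquad H\equiv(k+1)y^k,\qquad W\equiv 2k+3 .
\end{equation}

\begin{lemma}\label{w}
Let $w=\al_0W$. Then $w(y^2-1)=0$, and for every even polynomial $P\equiv p+qy$ with $p,q\in\R$,
\[
\ip{w}{\al_0P}=2p=\ip{u}{uP}.
\]
The coefficient of each $\al_j$ in $w$ is $0$ or $\pm2$. The remaining part of $w$ is $-s$ if $k$ is even, and $\be_1+\ga_1$ if $k$ is odd.
\end{lemma}

\begin{proof}
We have $w=vS$ with $v=s-2\al_0H$, and $vR_3=2\al_n-2\al_n=0$. Hence $w(y^2-1)=0$, and it suffices to check the displayed formula for $P=1$ and $P=y$. As $H$ has degree $4k$ in $x$, the vector $\al_0H$ is a combination of $\al_0,\dots,\al_{4k}$. Therefore
\[
\ip{w}{\al_0}=\ip{v}{s}=2=\ip uu,\qquad
\ip{w}{\al_0y}=-\ip{v}{\be_1+\ga_1}=0=\ip{u}{uy}.
\]
To read off the coefficients of $w\in C$, take $P=R_j$ for even $j<n$, then $P=R_{n+1}\equiv y^{k+1}$ and $P=S\equiv -y^k$.
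\end{proof}

\subsection{Fusion rules on $V_{11}$, and uniqueness}

By a \emph{real fusion algebra} we mean an algebra $\R V$ that satisfies the axioms of a fusion algebra, except that the $N_{X,Y}^Z$ may be arbitrary real numbers. Suppose that one is given, compatible with the graphs.

Then $vP$ is the product of $v$ and $P(x)$, and the involution reverses products. Even polynomials in $x$ are self-conjugate and commute with $\al_0$, so every element of $C$ is self-conjugate. The involution therefore preserves each of the sets $\{\be_3,\ga_3\}$ and $\{\be_1,\ga_1\}$. Thus
\[
\bar u=\ep u\quad\text{with }\ep=\pm1,\qquad\text{and}\qquad \overline{uy}=\pm uy .
\]

\begin{lemma}\label{rel}
We have $xux=0$, $yu=-uy$ and $u^2=\ep w$.
\end{lemma}

\begin{proof}
Since $\bar\be_2=x\bar b$ and $\bar\ga_2=x\bar c$, the graph $\Gamma'_k$ gives $x\bar bx=g=x\bar cx$. Hence $xux=0$. From $\overline{uy}=\ep yu$ we get $yu=\pm uy$. The plus sign would give
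\[
0=x^2ux^2=u(1-y)^2=2u-2uy,
\]
which is false. So $yu=-uy$.

Now $y$ commutes with $u^2$ and with $C$, whereas it anticommutes with $U$ and acts invertibly on $U$. Hence $u^2\in C$. For even $P$, Frobenius reciprocity and Lemma~\ref{w} give
\[
\ip{u^2}{\al_0P}=\ip{u}{\bar uP}=\ep\ip{w}{\al_0P}.\qedhere
\]
\end{proof}

In particular,
\begin{equation}\label{fg}
g=xbx=\tfrac12xsx=\tfrac12\al'_0x^2S,\qquad f=\al'_0R_{n+1}-g .
\end{equation}
So $V_{22}\subset\al'_0\R[y]$, and the elements of $V_{22}$ are self-conjugate and commute with each other.

\begin{lemma}\label{square}
We have
\[
b^2=bH-(\lfloor k/2\rfloor+1)\,uy^k+\frac{1+\ep}{4}\,w .
\]
\end{lemma}

\begin{proof}
By \eqref{cong} and Lemma~\ref{rel},
\begin{equation}\label{su}
us=-uy^k,\qquad su=-(-1)^kuy^k,\qquad u^2=\ep w .
\end{equation}
By the definition of $w$, and since $s=2b-u$,
\[
s^2=w+2sH=w+4bH-2(k+1)uy^k .
\]
Adding these four equations gives
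\[
4b^2=(s+u)^2=4bH-\bigl(2k+3+(-1)^k\bigr)uy^k+(1+\ep)w .
\]
Finally, $2k+3+(-1)^k=4(\lfloor k/2\rfloor+1)$.
\end{proof}

\begin{proposition}\label{uniq}
At most one fusion algebra is compatible with $(\Gamma_k,\Gamma'_k)$, and in it $\bar\be_3=\ga_3$.
\end{proposition}

\begin{proof}
In a fusion algebra $b^2\in\Z V$. The vectors $bH$ and $uy^k$ also lie in $\Z V$, while $w$ has an odd coefficient by Lemma~\ref{w}. So Lemma~\ref{square} forces $\ep=-1$, that is, $\bar b=c$. Then $\overline{uy}=-yu=uy$, so $\be_1$ and $\ga_1$ are self-conjugate, and the involution is determined on all of $V$.

Right multiplication by $x$ is prescribed, so conjugation determines left multiplication by $x$. Left multiplication by $u$ is given on $\R V_{11}$ by $u(\al_0P)=uP$ and $u(uP)=-wP$ for even $P$. By associativity it is then determined on $\R V_{12}=(\R V_{11})x$, and it vanishes on $V_{21}\sqcup V_{22}$. Left multiplication by $\al_0$ and $\al'_0$ is prescribed.

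The formulas $b,c=\frac12(\al_0S\pm u)$, $\bar\be_2=xc$, $\bar\ga_2=xb$, together with \eqref{walk} and \eqref{fg}, give a fixed expression for every vertex in terms of $\al_0,\al'_0,x,u$. Hence all products are determined.
\end{proof}

\subsection{Integrality and positivity of all fusion rules}

\begin{proposition}\label{pos}
In a compatible real fusion algebra with $\bar\be_3=\ga_3$, every $N_{X,Y}^Z$ is a non-negative integer.
\end{proposition}

\begin{proof}
Let $K=\N_0V$. For $a\in\R V$ and $Y,Z\in V$ we have $\ip{aY}{Z}=\ip{\bar Za}{\bar Y}=\ip{\bar aZ}{Y}$. So the conditions $aK\subset K$, $Ka\subset K$ and $\bar aK\subset K$ are equivalent. Call $a$ \emph{good} if they hold. Sums, products and conjugates of good elements are good.

The elements $\al_0$, $\al'_0$ and $x$ are good. So are $R_2=x^2-1$ and $R_3=x^3-2x$, because no vertex is isolated and any two adjacent vertices are joined by at least two walks of length $3$.

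\smallskip
\emph{Step 1: $bR_j$ and $cR_j$ lie in $K$ for $0\le j\le n+3$.}
Let $0\le j\le n$. Apply \eqref{down} with $i=n$ to $\al_0$. By \eqref{walk} the result is
\[
bR_3R_j=\al_{n-j}+(b+c)R_2R_{j-1}.
\]
By \eqref{up} with $i=3$, this says
\begin{equation}\label{key}
bR_{j+3}=\al_{n-j}+cR_{j-1}R_2 .
\end{equation}
The same holds with $b$ and $c$ exchanged. Since $R_2$ is good, the claim follows from \eqref{walk} by induction.

\smallskip
\emph{Step 2: $b$ is good.}
Take $j=n$ in \eqref{key}, and use $R_{n-1}R_2=xR_n+R_{n-3}$ and $S=R_{n+3}-xR_n$. This gives $bS=\al_0+cR_{n-3}-uxR_n$. The last term vanishes because $R_3$ divides $R_n$. Hence
\begin{equation}\label{sum}
b^2+bc=\al_0+cR_{n-3}\in K .
\end{equation}
As $\ep=-1$, Lemma~\ref{square} shows that $b^2\in\Z V$, and so $bc\in\Z V$ too. By \eqref{su},
\[
b^2-bc=\tfrac12(s+u)u=-\tfrac12\bigl((-1)^kuy^k+w\bigr).
\]
By Lemma~\ref{w}, every coefficient of this vector has absolute value at most $1$. Two integers that differ by at most $1$ and have a non-negative sum are both non-negative. Thus $b^2,bc\in K$.

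Each vertex $Y$ of $\Gamma_k$ is either some $\al_j$, or $bR_j$ or $cR_j$ with $j\le2$. Accordingly $bY$ is $bR_j$, $b^2R_j$ or $bcR_j$, and so lies in $K$. For vertices $Y$ of $\Gamma'_k$ we have $bY=0$. Hence $b$ is good.

It follows that $c=\bar b$ is good. So are all the $\be_j$ and $\ga_j$, the vertices $\al_n=bR_3$ and $g=xbx$, and their conjugates. The only vertices left are $f$ and the \emph{tail vertices} $\al_j,\al'_j$ with $j<n$.

\smallskip
\emph{Step 3: a product of two tail vertices lies in $K$.}
Such a product is $0$, $\al_0R_iR_j$ or $\al'_0R_iR_j$. So it suffices to show that $R_i(x)R_j(x)\in K$ for $0\le j\le i\le n$. Since $R_i(x)=\al_i+\al'_i$, this is clear if $j=0$. It is also clear if $i=n$, because $\al_n+\al'_n$ is good. The other cases follow from \eqref{down} by induction on $j$.

\smallskip
\emph{Step 4: $f^2\in K$.}
Apply \eqref{down} with $i=j=n$ to $\al'_0$. Since $\al'_n=fx$, we get $fxR_n=\al'_0+(f+g)R_{n-1}$, that is, $fR_{n+1}=\al'_0+gR_{n-1}$. Using $\al'_0R_{n+1}=f+g$ and $g=\bar\be_2x$, we can write this as
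\[
f^2+fg=\al'_0+\bar\be_2(R_n+R_{n-2}).
\]
By \eqref{fg}, $f$ is self-conjugate and commutes with $g$. So $xf=\overline{fx}=\al_n$, and $fg=gf=\bar\be_2xf=\bar\be_2R_n$. Therefore
\begin{equation}\label{ff}
f^2=\al'_0+\bar\be_2\al_{n-2},
\end{equation}
which lies in $K$ because $\bar\be_2$ is good.

\smallskip
To conclude, note that $N_{X,Y}^{\bar Z}$ is invariant under cyclic permutations of $X,Y,Z$. It therefore lies in $\N_0$ if one of the three is good. Otherwise two of them are tail vertices or two of them equal $f$. After a cyclic permutation these two are $X$ and $Y$, and Step 3 or Step 4 applies.
\end{proof}

\section{Existence of a compatible fusion algebra}\label{exist}

By Propositions~\ref{uniq} and~\ref{pos}, it remains to construct a compatible real fusion algebra with $\bar\be_3=\ga_3$. We use the matrix algebra of \cite[\S3]{AH2}. The only fact needed about the spectrum of $\Gamma_k$ is a consequence of Lemma~\ref{w}.

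The operator $y=1-\Delta^2$ on $C$ is symmetric, is at most $1$, and has $\al_0$ as a cyclic vector. By the spectral theorem, there are a finite set $\Lambda\subset(-\infty,1]$ and weights $\mu_\lambda>0$ such that $\al_0P(y)\mapsto P|_\Lambda$ is an isometry of $C$ onto $\ell^2(\Lambda,\mu)$. Put $m=2k+3$.

\begin{lemma}\label{weights}
Both $1$ and $-1$ belong to $\Lambda$, and $\mu_1=\mu_{-1}=1/m$.
\end{lemma}

\begin{proof}
Set $\mu_\lambda=0$ for $\lambda\notin\Lambda$. As a polynomial in $y$, $W$ vanishes on $\Lambda\setminus\{\pm1\}$ by Lemma~\ref{w}, and equals $m$ at $\pm1$ by \eqref{cong}. Hence
\[
m(\mu_1+\mu_{-1})=\ip{w}{\al_0}=2,\qquad m(\mu_1-\mu_{-1})=\ip{w}{\al_0y}=0.\qedhere
\]
\end{proof}

Consider real matrices with rows and columns indexed by $\Lambda$. Let $\D$ be the algebra of diagonal matrices, and let
\[
\B=\D\oplus\R e_{1,-1}\oplus\R e_{-1,1},
\]
where $e_{1,-1}$ and $e_{-1,1}$ are matrix units. Since $\mu_1=\mu_{-1}$, the functional $\tr(a)=\sum_\lambda\mu_\lambda a_{\lambda\lambda}$ is a trace on the algebra $\B$. It defines the inner product $\ip{a}{a'}=\tr(a^ta')$. Put
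\[
\hat x=\diag\bigl(\sqrt{1-\lambda}\,\bigr)_{\lambda\in\Lambda},\qquad
\hat y=1-\hat x^2,\qquad
\hat u=\sqrt m\,(e_{1,-1}-e_{-1,1}).
\]

The matrices $\hat u$ and $\hat u\hat y=-\sqrt m\,(e_{1,-1}+e_{-1,1})$ are orthogonal to $\D$ and to each other, and both have squared norm $2$. Also $\hat u\hat y^2=\hat u$. Therefore
\[
\varphi(\al_0P)=P(\hat x),\qquad\varphi(uP)=\hat uP(\hat x)\qquad(P\text{ even})
\]
defines an isometry $\varphi$ of $\R V_{11}$ onto $\B$. It satisfies $\varphi(C)=\D$ and $\varphi(\Delta^2a)=\varphi(a)\hat x^2$.

For $a,a'\in\R V_{11}$ it follows that
\[
\ip{\Delta a}{\Delta a'}=\ip{\Delta^2a}{a'}=\ip{\varphi(a)\hat x}{\varphi(a')\hat x}.
\]
By \eqref{walk}, $\Delta$ maps $\R V_{11}$ onto $\R V_{12}$. So $\psi(\Delta a)=\varphi(a)\hat x$ defines an isometry $\psi$ of $\R V_{12}$ onto $\B\hat x$.

\begin{proposition}\label{model}
The space
\[
\A=\begin{pmatrix}\B&\B\hat x\\ \hat x\B&\D\end{pmatrix}\subset M_2(\B),
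\]
with transposition as its involution, has a basis that makes it a real fusion algebra compatible with $(\Gamma_k,\Gamma'_k)$, with $\bar\be_3=\ga_3$.
\end{proposition}

\begin{proof}
The diagonal entry of $\hat x$ at $\lambda=1$ is zero, so $\hat x\B\hat x\subset\D$. Also $\hat x$ commutes with $\D$. Hence $\A$ is a subalgebra closed under transposition. It carries the trace $\tau(a)=\tr(a_{11})+\tr(a_{22})$ and the inner product $\tau(a^ta')$.

Place $V_{11}$ in the $(1,1)$ corner by $\varphi$, and $V_{12}$ in the $(1,2)$ corner by $\psi$. Let $V_{21}$ consist of the transposes of the elements of $V_{12}$. In the $(2,2)$ corner put
\[
\al'_j=\varphi(\al_j)\ \ (j\text{ even}),\qquad g+f=\varphi(\be_1+\ga_1),\qquad g-f=\varphi(s).
\]
In this way each $V_{ij}$ becomes an orthonormal basis of its corner, and $\al_0+\al'_0$ is the unit.

Transposition fixes $\D$ and $\hat u\hat y$ and changes the sign of $\hat u$. So it exchanges $\be_3$ and $\ga_3$ and fixes the other even vertices. The structure constants are $N_{X,Y}^Z=\tau(XYZ^t)$. Frobenius reciprocity holds because $\tau$ is a trace and is invariant under transposition.

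It remains to identify right multiplication by
\[
x=\al_1+\bar\al_1=\begin{pmatrix}0&\hat x\\ \hat x&0\end{pmatrix}.
\]
On $V_{11}$ it equals $\Delta$, by the definition of $\psi$. For $a\in C$, it sends $\varphi(a)$ in the $(2,2)$ corner to the diagonal matrix $\varphi(a)\hat x=\psi(\Delta a)$ in the $(2,1)$ corner, which is the conjugate of $\Delta a\in\R V_{12}$. Thus $\al'_0x=\al'_1$, and $\al'_jx=\al'_{j-1}+\al'_{j+1}$ for even $j$ with $0<j<n$, and
\[
(g+f)x=2\al'_n+\bar\be_2+\bar\ga_2,\qquad (g-f)x=\bar\be_2+\bar\ga_2 .
\]
The last two equations say that $fx=\al'_n$ and $gx=\al'_n+\bar\be_2+\bar\ga_2$. So right multiplication by $x$ agrees with $\Delta$ on all even vertices. Both operators are symmetric and exchange the spans of the even and the odd vertices, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{pos}, the $\Z$-span of the basis in Proposition~\ref{model} is a fusion algebra compatible with the graphs. By Proposition~\ref{uniq}, there is no other.
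\end{proof}

\begin{remark}
The three formulas in the introduction are Lemma~\ref{square} with $\ep=-1$, \eqref{sum} and \eqref{ff}. For $k=0$ they give $\be_3^2=\ga_3$, $\be_3\ga_3=\al_0$ and $f^2=\al'_0+g$. For $k=1$ they give $\be_3^2=\al_6$ and $\be_3\ga_3=\al_0+\be_1$. For $k=2$ they give $\be_3^2=\al_6+\al_{10}+\be_1+\ga_1+\ga_3$. These values agree with the coefficients computed in \cite{AH2}.
\end{remark}

\end{document}
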